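# Convex and concave correlations at a critical surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** A front held in place by an external gradient may arise from a transcritical bifurcation or from bistability. The histogram of fluctuations at the crossing point has been proposed as a way to tell the two apart, but that criterion rests on a linear approximation and fails for a strongly pinned front. We treat the stationary state exactly, for additive white noise of any strength. The transcritical histogram is proved to be log-concave on a line in any monotone field, and unimodal in every dimension in any antisymmetric field with a single crossing. A strongly pinned bistable front turns out to be log-concave as well. What separates the scenarios is the curvature of a spatial correlation function. On a line this function is convex if and only if there is no bistability, whatever the noise and the steepness of the gradient. If the field may vary from one specimen to another, however, no test based on single snapshots can succeed, because every bistable state of a lattice of cells is exactly a mixture of transcritical ones. The consequences for *Drosophila* morphogenesis are discussed.

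---

When a control parameter varies in space, two phases meet at the surface where it takes its critical value. The scaling near such a surface has been studied for continuous and for first order transitions [1]. Experiments usually pose the inverse problem: a fluctuating front is observed, and one would like to know which kind of transition lies beneath it.

The gap gene boundaries of the *Drosophila* embryo are a prominent example. Krotov et al. [2] found strong anticorrelations and a slow, non-Gaussian mode at the points where two expression profiles cross, and attributed them to criticality. Weissmann, Shnerb and Kessler [3] showed that a bistable front shares most of these signatures, and proposed the histogram of the slow mode as the deciding one. They obtained a Gaussian for a transcritical front and two peaks for a bistable front in a shallow gradient, and concluded that the embryo is bistable. More recently, Vennettilli et al. [4] argued that weak bistability optimizes the precision of a boundary, and asked which signatures of criticality survive in that regime. In well-mixed systems, it is known that variable inputs [5] or state-dependent noise [6] can make modality and stability disagree.

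The criterion of Ref. [3] leaves three questions open. The Gaussian was derived by linearization, so it does not exclude a double peak in a transcritical front at strong noise. A bistable front in a steep gradient also shows a single peak, and for that case Ref. [3] explicitly offers no test. Finally, all specimens were assumed to feel the same field. In this letter we settle the three questions for the one-field models of Ref. [3], without expanding in the noise or in the gradient.

Both scenarios are contained in

$$
\dot u=D\nabla^2u+f(x,u)+\zeta,\qquad f=(1-u^2)\,[h(x)+ru]. \tag{1}
$$

Here $u\in[-1,1]$ is the normalized difference between the two expression levels, the field $h$ changes sign at $x=0$, and $\zeta$ is white noise with covariance $2T\delta(x-x')\delta(t-t')$. The transcritical model of Ref. [3] is the case $r=0$, with $u=1-2a$ and $h=C/2$ in their notation. Their bistable model is the case $r=1/4$, with $u=2\phi-1$ and $h=(1-2C)/4$. We allow any $r\ge0$ and place reflecting walls at $u=\pm1$. Some confinement is needed, since for $r=0$ the noise could otherwise carry $u$ past the unstable fixed point and off to infinity.

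Most of our arguments apply to the wider class

$$
f(x,u)=h(x)g(u)-k(u), \tag{2}
$$

where $g$ is smooth, even, nonnegative and nonincreasing in $|u|$, and $k$ is smooth and odd. Equation (1) has $g=1-u^2$ and $k=-ru(1-u^2)$. The normal form of Ref. [4] has $g=1$ and $k=\theta u+u^3/3$. The stationary distribution is proportional to $e^{-H/T}$, where

$$
H=\int\Big[\frac D2(\nabla u)^2+V(x,u)\Big]dx,\qquad V=-h(x)\Phi(u)+V_0(u), \tag{3}
$$

with $\Phi=\int_0^u g$ and $V_0=\int_0^u k$.

We begin on the line. The field is taken to be smooth on each side of the origin, where it may jump, and constant beyond some arbitrarily large $|x|=L$. Let $\psi(x,u)$ be the partition function of the half-line to the right of $x$, with end value $u$. By the Feynman–Kac formula it is the positive solution of

$$
\psi_x+\frac{T}{2D}\psi_{uu}=\frac VT\,\psi,\qquad \psi(x,\pm1)=0, \tag{4}
$$

that is proportional to the Dirichlet ground state for $x\ge L$. Once $u(0)=v$ is given, the two halves of the profile are independent. The right half is a diffusion in which $x$ plays the role of time,

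$$
du=b(x,u)\,dx+\sqrt{T/D}\;dB,\qquad b=\frac TD\,\partial_u\ln\psi, \tag{5}
$$

with $B$ a standard Brownian motion. The histogram $p(v)$ at the crossing point is proportional to $\psi(0,v)$ times its counterpart for the left half. Our first result replaces the Gaussian of the linear theory.

**(A)** *If $h$ is nondecreasing and $f(0^-,u)\le0\le f(0^+,u)$ for all $u$, then $\ln p$ is strictly concave, for every $T$ and $D$.*

The usual route to log-concavity [7] requires a convex potential, whereas for $r=0$ the potential is cubic. We use the monotonicity of the field instead. Moving the origin by $\delta>0$ amounts to replacing $h(x)$ by $h(x+\delta)$, so

$$
\frac{\psi(\delta,v)}{\psi(0,v)}=c_\delta\left\langle \exp\Big\{\frac1T\int_0^L[h(x+\delta)-h(x)]\,\Phi(u(x))\,dx\Big\}\;\Big|\;u(0)=v\right\rangle , \tag{6}
$$

where $c_\delta$ does not depend on $v$. The exponent is a nondecreasing functional of the profile, and two solutions of Eq. (5) driven by the same $B$ never cross. Hence the ratio (6) is nondecreasing in $v$. Letting $\delta\to0$, the same is true of $\partial_x\ln\psi(0^+,v)$.

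At $x=0^+$, Eq. (4) reads

$$
\psi_{uu}=Y\psi,\qquad Y=\frac{2D}{T}\Big(\frac VT-\partial_x\ln\psi\Big).
$$

Since $V_u=-f\le0$ there, $Y$ is nonincreasing in $u$. It follows that

$$
\partial_u\big(\psi\psi_{uu}-\psi_u^2\big)=Y_u\,\psi^2\le0 . \tag{7}
$$

At $u=-1$ the function $\psi$ vanishes, $\psi_{uu}$ is bounded by parabolic regularity, and $\psi_u>0$ by Hopf's lemma. Thus $\psi\psi_{uu}-\psi_u^2$ starts negative and stays negative, which means that $\ln\psi(0,\cdot)$ is strictly concave. The substitution $(x,u)\to(-x,-u)$ gives the same for the left half, and (A) follows.

For Eq. (1) the hypothesis is $h(0^+)\ge r$ and $h(0^-)\le-r$. When $r=0$ it holds for every nondecreasing field that crosses zero at the origin, symmetric or not. No amount of noise can therefore split the transcritical peak.

When $r>0$ the hypothesis holds for a step $h=h_0\,\mathrm{sgn}\,x$ with $h_0\ge r$. This is the limit of a bistable front in a steep gradient, since rounding the step changes the weight of any profile by at most a factor $\exp\big(\pm\frac{2}{3T}\int|h-h_0\,\mathrm{sgn}\,x|\,dx\big)$. Such a front also has a single peak at every noise level. The number of peaks is therefore only a one-sided test.

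To go further we look at correlations, and it is convenient to do so first on a lattice of cells. Take a finite box in $\mathbb Z^d$ with no-flux boundaries, symmetric about the layer $x=0$, and let $\bar\imath$ be the mirror image of the site $i$. Now $\nabla^2u_i=\sum_{j\sim i}(u_j-u_i)$, and $H=\frac D2\sum_{\langle ij\rangle}(u_i-u_j)^2+\sum_iV_i(u_i)$. Assume that $h_{\bar\imath}=-h_i$ and that $h_i\ge0$ for $x>0$. The field need not be monotone, nor uniform along the layers. Fix a site $o$ on the critical surface $x=0$ and a value $0<v<1$, and define

$$
M_i=\tfrac12\big\langle u_i+u_{\bar\imath}\;\big|\;u_o=v\big\rangle . \tag{8}
$$

**(B)** *If $k$ is nondecreasing, in particular if $r=0$, then $\nabla^2M_i\ge0$ at every site $i\ne o$, and the histogram of $u_o$ is even and nonincreasing in $|v|$. This holds in every dimension, for every $T$ and $D$.*

We first soften the walls. Continue $g$ as a constant beyond $u=\pm1$, and continue $k$ linearly with slope $n$. This preserves all the assumptions. As $n\to\infty$ the weights converge, with domination, to those of the walled model, so it suffices to prove the inequalities for finite $n$.

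Next we fold the system about the critical surface, a device familiar from the Ising model [8]. For the sites with $x\ge0$ let

$$
s_i=\tfrac12(u_i+u_{\bar\imath}),\qquad t_i=\tfrac12(u_i-u_{\bar\imath}),
$$

so that $t_i=0$ on the surface. A bond together with its mirror image contributes $D[(s_i-s_j)^2+(t_i-t_j)^2]$ to $H$. A bond inside the surface contributes $\frac D2(s_i-s_j)^2$, and a site of the surface contributes $V_0(s_i)$. Any other site together with its mirror image contributes

$$
V_0(t_i+s_i)+V_0(t_i-s_i)-h_i\big[\Phi(t_i+s_i)+\Phi(t_i-s_i)\big]. \tag{9}
$$

The sum of the $V_0$ terms is even in $s_i$ and in $t_i$ separately. The square bracket is even in $s_i$ and odd in $t_i$. It is nonnegative for $t_i\ge0$, because $\Phi$ is odd and nondecreasing.

Now fix all the moduli $|s_i|$ and $|t_i|$. The signs $\sigma_i=\mathrm{sgn}\,s_i$ and $\tau_i=\mathrm{sgn}\,t_i$ then form two *independent* Ising ferromagnets, the first in zero field and the second in a nonnegative field. Griffiths' first inequality [9] states that in such a ferromagnet every product of spins has a nonnegative mean. The condition $u_o=v$ sets $\sigma_o=+1$, which turns the mean of $\sigma_i$ into the unconditioned correlation of $\sigma_o$ and $\sigma_i$. Therefore, for any values of the moduli,

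$$
\langle\sigma_i\rangle\ge0,\qquad \langle\sigma_i\tau_i\rangle=\langle\sigma_i\rangle\langle\tau_i\rangle\ge0 . \tag{10}
$$

For $i\ne o$, integration by parts in $u_i$ gives $\langle D\nabla^2u_i+f_i(u_i)\mid u_o=v\rangle=0$. Adding the same identity at $\bar\imath$, we obtain

$$
2D\nabla^2M_i=\Big\langle h_i\big[g(s_i-t_i)-g(s_i+t_i)\big]+\big[k(s_i+t_i)+k(s_i-t_i)\big]\;\Big|\;u_o=v\Big\rangle . \tag{11}
$$

The first bracket is odd in both variables and nonnegative when both are positive. It thus equals $\sigma_i\tau_i$ times a nonnegative function of the moduli, and it is absent on the surface. The second bracket is odd in $s_i$, even in $t_i$, and nonnegative for $s_i\ge0$ because $k$ is odd and nondecreasing. It equals $\sigma_i$ times a nonnegative function of the moduli. By Eq. (10), $\nabla^2M_i\ge0$.

With no-flux boundaries the Laplacian sums to zero over the box, so $\nabla^2M_o\le0$. Differentiating the marginal of $u_o$ then gives

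$$
T\,\frac{p'(v)}{p(v)}=D\nabla^2M_o-k(v)\le0 . \tag{12}
$$

The histogram is even because $H$ is invariant under $u_i\to-u_{\bar\imath}$. This proves (B).

The inequality for $\nabla^2M$ is the test we are looking for. Return to the line, drop any symmetry of the field, and compare the mean profiles that follow two opposite fluctuations at the origin:

$$
M_v(x)=\tfrac12\Big[\big\langle u(x)\mid u(0)=v\big\rangle-\big\langle u(x)\mid u(0)=-v\big\rangle\Big],\qquad x\ge0 . \tag{13}
$$

**(C)** *Let $h\ge0$ for $x>0$, and let $0<v<1$. If $k$ is nondecreasing, $M_v$ is convex on the whole half-line. For any $k$, as $x\to0$,*

$$
M_v(0)-2M_v(x)+M_v(2x)=\frac{k(v)}{D}\,x^2+O(x^3). \tag{14}
$$

*For Eq. (1), therefore, $M_v$ is convex if and only if $r=0$, whatever the values of $T$ and $D$ and the shape of the field.*

For the first statement, note that the conditional averages in Eq. (13) involve only the right half of the system. We may thus replace the left half by the antisymmetric image of the right one. On a chain, $M_v$ then coincides with the quantity (8), which is convex by (B).

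A chain of spacing $\epsilon$ and fixed length is a Brownian path sampled at the lattice points. Its weight is the exponential of a Riemann sum for $-\int V dx/T$, with the walls imposed at those points. This weight is bounded, and it converges almost surely to the continuum weight as $\epsilon\to0$. The conditional averages therefore converge. They converge again as the length tends to infinity, because the ground state of Eq. (4) takes over. Convexity survives both limits.

For the second statement, differentiate the equation for $\ln\psi$ with respect to $u$:

$$
b_x+b\,b_u+\frac{T}{2D}\,b_{uu}=-\frac{f}{D}. \tag{15}
$$

This is the Euclidean form of the stochastic Newton equation [10]. By Itô's formula, it says that $b(x,u(x))$ has drift $-f/D$ along the process (5). Stop the process when it leaves a closed interval around $v$ inside $(-1,1)$. The drift is bounded on that interval, so the probability of stopping before $x$ is $O(e^{-c/x})$ for some $c>0$. Applying Itô's formula to $u$ and then to $b$, we find

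$$
\big\langle u(x)\mid u(0)=v\big\rangle=v+b(0^+,v)\,x-\frac{f(0^+,v)}{2D}\,x^2+O(x^3). \tag{16}
$$

Since $g$ is even, the field cancels from $f(0^+,v)-f(0^+,-v)=-2k(v)$, and Eq. (14) follows. For $r>0$ we have $k(v)=-rv(1-v^2)<0$, so convexity fails for every $v$. This proves (C).

Equation (16) also explains why the histogram falls short. In an antisymmetric field $p(v)\propto\psi(0,v)\psi(0,-v)$, so

$$
M_v(x)=v+\frac{T}{2D}\frac{p'(v)}{p(v)}\,x-\frac{r\,v(1-v^2)}{2D}\,x^2+O(x^3). \tag{17}
$$

The histogram measures the slope of $M_v$, which mixes the kinetics with the noise and the pinning. The curvature at the origin is free of both. In particular, it is unchanged in the step limit, where (A) shows that a second peak never appears.

To apply the test one needs neither $D$, nor $T$, nor the profile of $h$. Even the crossing point need not be located exactly, since any origin to its right will do. In an antisymmetric field the ordinary correlation function is $\langle u(0)u(x)\rangle=2\int_0^1v\,p(v)M_v(x)\,dv$, so for $r=0$ it too is convex for $x>0$. For the normal form of Ref. [4] with additive noise, (C) says that all the $M_v$ are convex exactly when $\theta\ge0$. Convexity is thus a signature of the critical and monostable regimes that does not survive even weak bistability.

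An example shows the range over which the effect appears. Here, and only here, we work to leading order in $T$. Choose

$$
h=\Big(\frac{2D}{\ell^2}-r\Big)\tanh\frac x\ell,\qquad 0\le r<\frac{2D}{\ell^2}.
$$

The deterministic front is exactly $u_0=\tanh(x/\ell)$ for every $r$. Its fluctuations are governed by the operator $-D\partial_x^2+U$, where

$$
U=\frac{4D}{\ell^2}\,u_0^2-r\,(1-u_0^2). \tag{18}
$$

This operator is positive, because it maps the positive function $u_0'$ to the positive function $h'(1-u_0^2)$. The linear theory therefore gives a Gaussian histogram for every $r$, and a suitable choice of $T$ makes the variances equal as well. The correlations, however, obey $DM_v''=UM_v$. They are concave throughout the region $\sinh^2(x/\ell)<r\ell^2/4D$, which is a finite fraction of the front for any $r>0$.

So far every specimen has felt the same field. Now suppose that each one carries its own time-independent field and is observed once. Let $\mu_{r,h}$ be the stationary distribution of Eq. (1) on any finite lattice, with $D$ and $T$ fixed, and let $Z_{r,h}$ be its partition function.

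**(D)** *For every $r>0$ and every field $h$ there is a unique probability distribution $P$ of fields $\eta=(\eta_i)$ such that*

$$
\mu_{r,h}=\int\mu_{0,\,h+\eta}\;P(d\eta). \tag{19}
$$

In other words, the joint distribution of all the cells in a bistable specimen is reproduced exactly by a population in which no specimen is bistable. This is a spatial counterpart of the ambiguity between true and apparent contagion [11].

The proof is a transformation of the Hubbard–Stratonovich type [12]. The difficulty is that the field couples to $\Phi=u-u^3/3$ and not to $u$. We must write $V_0=-rW$, with $W=u^2/2-u^4/4$, in terms of a *positive* superposition of exponentials of $\Phi$. Regarded as a function of $\Phi$, $W$ satisfies $W'=u$ and $W''=1/(1-u^2)$.

Put $u=2\sin(\alpha/3)$ with $|\alpha|<\pi/2$. The triple-angle formulas give $\frac32\Phi=\sin\alpha$ and $1-u^2=\cos\alpha/\cos(\alpha/3)$. We use the tabulated integral [13]

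$$
\int_0^\infty\cosh(z\sin\alpha)\,K_\nu(z)\,dz=\frac{\pi\cos\nu\alpha}{2\cos(\nu\pi/2)\cos\alpha},\qquad|\nu|<1,
$$

where $K_\nu>0$ is the modified Bessel function. For $\nu=1/3$ its right side is $(\pi/\sqrt3)\,W''$. Integrating twice from $\Phi=0$, where $W=W'=0$, we obtain

$$
W=\frac{4\sqrt3}{9\pi}\int_0^\infty\Big[\cosh\big(\tfrac32z\Phi\big)-1\Big]\frac{K_{1/3}(z)}{z^2}\,dz . \tag{20}
$$

The integral converges on the whole range $|\Phi|\le2/3$.

Equation (20) has the Lévy–Khintchine form. Let $\xi$ be the symmetric infinitely divisible variable with no Gaussian part and with Lévy measure

$$
\frac{2\sqrt3\,r}{9\pi T}\,\frac{K_{1/3}(|z|)}{z^{2}}\,dz .
$$

The Lévy–Khintchine formula holds for a real exponent $\lambda$ whenever $e^{\lambda z}$ is integrable against the Lévy measure on $|z|>1$ [14]. Here that is the case for $|\lambda|\le1$. If $\rho$ denotes the distribution of $\frac32T\xi$, then

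$$
e^{rW(u)/T}=\int e^{\eta\Phi(u)/T}\rho(d\eta). \tag{21}
$$

Inserting this identity at every site of $e^{-H/T}$ gives Eq. (19), with

$$
P(d\eta)=\frac{Z_{0,h+\eta}}{Z_{r,h}}\prod_i\rho(d\eta_i). \tag{22}
$$

Integration over $u$ shows that $P$ is normalized. Conversely, Eq. (19) prescribes the Laplace transform of $P(d\eta)/Z_{0,h+\eta}$ on an open cube, so $P$ is unique. This proves (D).

The variability required can be read off by differentiating Eq. (21). Given the profile $u$, the $\eta_i$ are independent, with mean $ru_i$ and variance $rT/(1-u_i^2)$. The imitating fields therefore vary from cell to cell and need not be monotone or antisymmetric, so there is no conflict with (A)–(C). Their variance is at least $rT$ at every site, and an independent measurement showing a smaller variance would exclude the imitation. Near the front, though, a spread of order $\sqrt T$ is enough, which is the order of the intrinsic fluctuations themselves.

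The ambiguity disappears if each specimen is observed twice, as one sees by combining the standard methods of conditional likelihood and score matching [15]. Let $u$ and $w$ be independent stationary snapshots in the same unknown field. At any site $i$, define

$$
X=g(w_i)\,\partial_{u_i}-g(u_i)\,\partial_{w_i},\qquad \omega=g(u_i)\,g(w_i),
$$

$$
A_1=g(w_i)\nabla^2u_i-g(u_i)\nabla^2w_i,\qquad A_2=\omega\,(u_i-w_i),
$$

with $g(u)=1-u^2$. Acting on the logarithm of the joint density, $TX$ gives $DA_1+rA_2$, from which $h$ has cancelled. Since $X$ has zero divergence and $\omega$ vanishes at the walls, integration by parts yields

$$
D\langle\omega A_1A_m\rangle+r\langle\omega A_2A_m\rangle=-T\langle X(\omega A_m)\rangle,\qquad m=1,2 . \tag{23}
$$

These equations hold for each field, so they also hold after averaging over any population of fields. Their matrix is the Gram matrix of two linearly independent polynomials under a positive density, so it is invertible. Hence they determine $r/T$.

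We can now return to the embryo. By (A) and (B), the double peak emphasized in Ref. [3] is incompatible with a population of identical transcritical fronts at any strength of additive noise. To that extent the argument of Ref. [3] is now a theorem. But the data of Ref. [2] come from fixed embryos, each seen once. By (D), neither their histogram nor any other statistic of such data can establish bistability in this model, unless the variability of the maternal input is bounded separately. If the input is reproducible, the convexity test (C) decides the question, even for a strongly pinned front. If it is not, one needs two well separated frames from each living embryo and Eq. (23).

These conclusions concern the stationary state of a single slow field with additive white noise. The equivalence in (C) is proved for the continuum line, while on a lattice we have proved only the inequality (B). Demographic noise, which vanishes in the pure states, can by itself drive a front to be locally all-or-none [16], and is not covered here. We have not analyzed data, and measuring a second difference of a correlation function will require many profiles. Fronts pinned by a gradient also occur as genetic clines and as ecotones, where repeated surveys of one site are often feasible. Extending the convexity inequality to demographic noise would make the test available there as well.
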